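\documentclass[12pt]{article}
\parskip=\medskipamount
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Car}{\mathcal C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\js}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}
\title{The M\"obius function below the square-root barrier\\
over every finite field of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\noindent Let $q$ be a power of an odd prime $p$. We find an explicit
$\theta_p<1/2$ such that, for $\theta>\theta_p$, the M\"obius function of
$\F_q[t]$ takes each sign on a positive proportion of every interval of
length $|f|^\theta$ around a polynomial $f$ of large degree. The same holds
among the polynomials without small prime factors, so these intervals
contain almost primes of either parity. No condition on the size of $q$ is
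needed.

\bigskip

\noindent{\bf Introduction.}

\noindent Fix a finite field $\F_q$ of odd characteristic $p$. For
$f_0\in\F_q[t]$ monic of degree $n$, and $h\le n$, consider the short interval
$$I(f_0,h)=\{f\in\F_q[t]:\ \deg(f-f_0)<h\}.$$
We study the parity of the number of prime factors of its $q^h$ elements
when $h<n/2$.

By Weil's Riemann hypothesis, the sum of $\mu$ over $I(f_0,h)$ is
$O(q^{(1/2+\epsilon)n})$. This shows that the two signs are equidistributed
when $h/n$ exceeds $1/2$, and gives no information for shorter intervals. The
same barrier appears over the integers. Matom\"aki and Radziwi\l\l\ [MR]
found a sign change of the Liouville function in $[x,x+C\sqrt x]$, and
Matom\"aki and Ter\"av\"ainen [MT] reached the corresponding range for
arithmetic progressions.

Over $\F_q[t]$ the barrier has been passed in three situations. The results
of [BBR] and [S] apply when $q$ is large in terms of $n$. For fixed $q$, Sawin
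and Shusterman ([SS], Theorem 1.7) obtain cancellation for $h\ge\theta n$
provided that
$$q>e^2p^2(2/\theta-1)^2.$$
For $\theta<1/2$ this requires $q>9e^2p^2$, which excludes all the fields
$\F_p$ and $\F_{p^2}$. Finally, when $p=3$ and $\theta>3/7$, they show that
each sign occurs at least once ([SS], Theorem 1.11). That proof applies
Burgess' bound to the polynomials with one specially chosen derivative. These
form a very thin part of the interval, and for $p>3$, as noted in [SS], the
sums are too short for Burgess' bound.

We show that both signs have positive density beyond the barrier, for every
odd $q$. Call a polynomial {\it $z$-rough} if it has no prime factor of degree
at most $z$, and put
\begin{equation}\label{theta}
B_p=\frac{p-2}{4}\bigg(\Big(\frac{p+2}{p-2}\Big)^p-1\bigg),\qquad
\theta_p=\frac12-\frac1{4B_p-2}.
\end{equation}
Thus $\theta_3=30/61$, and $\frac12-\theta_p\asymp 1/p$.

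\noindent{\bf Theorem 4.} {\it Let $q$ be odd and $\theta>\theta_p$. There is
$\delta=\delta(q,\theta)>0$ with the following property. If $n$ is large,
$f_0$ is monic of degree $n$, $\theta n\le h\le n$ and $0\le z\le\delta n$,
then for each $\sigma\in\{1,-1\}$
\begin{equation}\label{main}
\#\{f\in I(f_0,h):\ \mu(f)=\sigma,\ f\text{ is $z$-rough}\}
\gg\frac{q^h}{z+1}.
\end{equation}
The implied constant depends only on $q$ and $\theta$.}

By Brun's sieve, \eqref{main} has the right order of magnitude. The two
extreme values of $z$ give the following.

\noindent{\bf Corollary 6.} {\it For intervals $I$ as in Theorem 4, and some
$c_0=c_0(q,\theta)>0$,
$$\Big|\sum_{f\in I}\mu(f)\Big|\le(1-c_0)\sum_{f\in I}\mu^2(f).$$}

\noindent{\bf Corollary 7.} {\it Each interval as in Theorem 4 contains
$\gg q^h/n$ square-free polynomials with $O(1)$ prime factors, all of degree
$\gg n$, and with the parity of the number of prime factors prescribed.}

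Around $t^n$ the length of the interval need not be related to $n$ at all.

\noindent{\bf Corollary 8.} {\it For $n\ge h\ge h_0(q)$, each sign is taken by
$\mu(t^n+f)$ for $\gg_q q^h$ polynomials $f$ of degree less than $h$.}

\noindent{\it Remark.} We do not prove that the sum in Corollary 6 is
$o(q^h)$, and we do not detect primes. For $p=3$ our exponent is larger than
$3/7$, so there the gain over [SS] lies in the density and in the restriction
to almost primes. For $p=3$, Corollary 8 should be compared with the full
cancellation in the progression $1$ modulo a prime power obtained in [SS],
Theorem 1.12.

Our starting point is due to Conrad, Conrad and Gross [CCG] and to Sawin and
Shusterman [SS]: on a line $\{f+gs^p\}$, the M\"obius function is a shifted
quadratic character in $s$. Its modulus is the numerator of $(f/g)'$. If this
modulus is smooth, the short sum over $s$ can be estimated by the differencing
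method of Heath-Brown [HB] and Graham--Ringrose [GR], whatever the size of $q$.

The main work is to show that the modulus is smooth on a positive proportion
of the lines in the interval. The possible moduli form a sparse set, on which
the Cartier operator vanishes. We detect this vanishing by the
divisor-switching identity behind the $\delta$-method of Duke, Friedlander and
Iwaniec [DFI], after which the Riemann hypothesis suffices. The denominator $g$
must be adapted to the interval. We find it by successive minima and a
Wronskian inequality.

Sections 1 and 2 treat a single line. Section 3 collects facts about the
Cartier operator, and Section 4 counts smooth moduli. In Section 5 the main
theorem is reduced to two statements, which are proved in Sections 6 and 7. The
corollaries are deduced in Section 8.

\bigskip

\noindent{\bf Notations and Conventions.}

1. $A=\F_q[t]$, $K=\F_q(t)$, $K_\infty=\F_q((1/t))$. The degree extends to
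$K_\infty$, with $\deg0=-\infty$, and $|x|=q^{\deg x}$.

2. $A_{<u}=\{a\in A:\deg a<u\}$. For $d\ge1$,
$U_d=\{1+x\in K_\infty:\deg x\le-d\}$.

3. $\ell$ and $P$ denote primes, that is, monic irreducible polynomials.
$\varphi$ is Euler's function and $(\frac af)$ is the Jacobi symbol.

4. $g_\flat$ is the product of the primes dividing $g$.

5. $g$ is {\it reduced} if it is monic and not divisible by any $\ell^p$.

6. $x'$ is the derivative of $x$, and $\E$ denotes an average.

7. Implied constants may depend on $q$ and on the fixed parameters
$\theta,\epsilon,R$. The integers $n,h,k$ are large in terms of these.

\section{Character sums to smooth moduli.}

We use the following case of [IK], Theorem 11.23.

\noindent{\bf Weil's Theorem.} {\it If $Q\in(A/P)[X]$ has a simple root, then
$$\Big|\sum_{x\bmod P}\js{Q(x)}{P}\Big|\le(\deg Q)\,|P|^{1/2}.$$}

\noindent{\bf Definition.} A monic square-free $w$ is {\it $(k,R)$-smooth} if
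$$w=w_0P_1\cdots P_r,\qquad 1\le r\le R,\quad \deg w_0\le k/4,\quad
0.55k\le\deg P_i\le0.85k.$$

The next theorem is a polynomial version of the Graham--Ringrose bound. As in
Chang [C], Theorem 3$'$, only periodicity is used for all factors but the last,
and the last is treated by finding a simple root. For integer moduli with prime
factors nearly as large as the length of the sum, see [CGZ].

\noindent{\bf Theorem 1.} {\it Let $w$ be $(k,R)$-smooth and
$\eta=2^{-R}/10$. For $a,y\in A$ and monic $e$ coprime to $w$,
\begin{equation}\label{GR}
\sum_{\substack{\deg s\le k\\ s\equiv a\ (\mathrm{mod}\ e)}}\js{s+y}{w}
\ll q^{(1-\eta)k}.
\end{equation}}

\begin{proof}
If $\deg e>k/20$ the trivial bound suffices. Otherwise take $\deg a<\deg e$
and write $s=a+ex$, with $x\in V=A_{<k+1-\deg e}$. It is enough to bound
$$S=\E_{x\in V}\js{x+y_1}{w}$$
for arbitrary $y_1$. Write $w=m_1\cdots m_rP$, where $m_1=w_0$,
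$m_{i+1}=P_i$ for $i<r$, and $P=P_r$. Put $u=\lfloor k/10\rfloor$ and
$H_i=m_iA_{<u}$. Then $H_i$ is a subspace of $V$, and the symbol modulo $m_i$
is $H_i$-invariant.

If $\phi$ is $H_i$-invariant, $|\phi|\le1$, and $\psi$ is real, then
Cauchy--Schwarz gives
$$\Big|\E_{x\in V}\phi(x)\psi(x)\Big|^2
\le\E_{x\in V}\Big|\E_{b\in H_i}\psi(x+b)\Big|^2
=\E_{b\in H_i}\E_{x\in V}\psi(x)\psi(x+b).$$
Products of translates of an $H_i$-invariant function are $H_i$-invariant. So
we may apply this for $i=1,\dots,r$ in turn, and obtain
\begin{equation}\label{cube}
|S|^{2^r}\le\E_{b\in H_1\times\cdots\times H_r}
\Big|\E_{x\in V}\prod_{\omega\in\{0,1\}^r}\js{x+y_1+\omega\cdot b}{P}\Big|.
\end{equation}
Each $H_i$ injects into $A/P$. Hence, outside a proportion $2^rq^{-u}$ of the
tuples $b$, we have $P\nmid\omega\cdot b$ for all $\omega\ne0$. For such $b$,
$-y_1$ is a simple root of $\prod_\omega(X+y_1+\omega\cdot b)$ modulo $P$.
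Since $V$ is a union of complete residue systems modulo $P$, Weil's Theorem
bounds \eqref{cube} by $2^r(q^{-u}+|P|^{-1/2})\ll q^{-k/10}$.
\end{proof}

\section{Pellet's formula.}

For monic $f$, Pellet's formula says that $(-1)^{\deg f}\mu(f)$ is the
quadratic character of the discriminant of $f$ (see [CCG], [SS]). Together
with quadratic reciprocity ([R], Chapter 3), this gives, for monic $f$ and $a$,
\begin{equation}\label{pellet}
\mu(f)=\pm\js{f'}{f},\qquad \js af=\pm\js fa,
\end{equation}
where the signs depend only on $q$, $\deg f$ and $\deg a$.

We also need a lower bound sieve. The following is the Brun--Hooley sieve
[FH], and we include the short proof for polynomials.

\noindent{\bf Fact 2.1.} {\it Let $\mathcal P$ be a set of primes of degree at
most $Z$. There are weights $|\beta_e|\le1$, supported on square-free products
$e$ of primes in $\mathcal P$ with $\deg e\le14Z$, such that
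$$\sum_{e|f}\beta_e\le 1_{\ell\nmid f\text{ for all }\ell\in\mathcal P},
\qquad
\sum_e\frac{\beta_e}{|e|}\ge\frac12\prod_{\ell\in\mathcal P}
\Big(1-\frac1{|\ell|}\Big).$$}

\begin{proof}
For $i\ge1$ let $\mathcal P_i$ consist of the $\ell\in\mathcal P$ with
$2^{-i}Z<\deg\ell\le2^{1-i}Z$. There are at most $q^j/j$ primes of degree
$j$, so $\sum_{\ell\in\mathcal P_i}1/|\ell|\le1$. Let $n_i$ be the number of
primes of $\mathcal P_i$ dividing $f$, and put
$$X_i=\sum_{j\le2i+2}(-1)^j\binom{n_i}{j},\qquad Y_i=\binom{n_i}{2i+3}.$$
Bonferroni's inequalities give $0\le X_i-1_{n_i=0}\le Y_i$, whence
$$\prod_i1_{n_i=0}\ge\prod_iX_i-\sum_iY_i\prod_{j\ne i}X_j.$$
The right side expands as $\sum_{e|f}\beta_e$, with $|\beta_e|\le1$ and
$\deg e\le\sum_i(2i+3)2^{1-i}Z=14Z$. The sum $\sum\beta_e/|e|$ is its
expectation when the events $\ell|f$ are independent with probabilities
$1/|\ell|$. In that model
$\E X_i\ge\prod_{\ell\in\mathcal P_i}(1-1/|\ell|)\ge\exp(-2)$ and
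$\E Y_i\le1/(2i+3)!$. Thus $\sum_i\E Y_i/\E X_i<1/2$, and the claim follows.
\end{proof}

\noindent{\bf Theorem 2.} {\it Let $g$ be reduced, and let $f_*$ be monic with
$\deg f_*>\deg g+pk$. Assume
$$\Big(\frac{f_*}{g}\Big)'=\frac{\lambda w}{gg_\flat},$$
where $\lambda\in\F_q^\times$, and $w=w_0P_1\cdots P_r$ is $(k,R)$-smooth and
coprime to $g$. Let $c$ be monic with $\deg c\le Rk$, let
$0\le z\le\eta k/30$, and put
$$\mathcal P=\{\ell\nmid g:\ \deg\ell\le z\text{ or }\ell\,|\,cw_0\}.$$
Then all the polynomials $f_s=f_*+gs^p$, $\deg s\le k$, are coprime to $g$. For
each $\sigma=\pm1$, at least
$$\frac{q^{k+1}}5\prod_{\ell\in\mathcal P}\Big(1-\frac1{|\ell|}\Big)$$
of them are $z$-rough, coprime to $c$, and satisfy $\mu(f_s)=\sigma$.}

\begin{proof}
The $f_s$ are monic of the same degree, and $(f_s/g)'=(f_*/g)'$. Therefore
$$\lambda w=f_s'\,g_\flat-f_s\cdot\frac{g'g_\flat}{g},$$
where the last fraction is a polynomial. A common prime of $f_s$ and $g$ would
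divide $w$, so $(f_s,g)=1$. By \eqref{pellet}, with signs independent of $s$,
$$\mu(f_s)=\pm\js{\lambda wg_\flat}{f_s}
=\pm\js{f_s}{w}\js{f_s}{g_\flat}=\pm\js{f_s}{w}.$$
The $p$-th power map is bijective modulo a square-free polynomial. Choose $y$
with $gy^p\equiv f_*\pmod w$. Then $f_s\equiv g(s+y)^p\pmod w$, and since $p$
is odd,
\begin{equation}\label{line}
\mu(f_s)=\pm\js{s+y}{w}.
\end{equation}

Let $Z=\eta k/30$, let $\mathcal P_0$ be the set of primes in $\mathcal P$ of
degree at most $Z$, and let
$\Pi=\prod_{\ell\in\mathcal P_0}(1-1/|\ell|)\gg1/k$. Let $e$ be a square-free
product of primes in $\mathcal P_0$ with $\deg e\le14Z<\eta k/2$. The
condition $e|f_s$ defines one class of $s$ modulo $e$. If $(e,w)\ne1$, then
$\mu(f_s)=0$ on this class. Otherwise Theorem 1 applies to \eqref{line}. In
both cases
$$\sum_{s:\ e|f_s}\big(1+\sigma\mu(f_s)\big)
=\frac{q^{k+1}}{|e|}+O(q^{(1-\eta)k}).$$
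By Fact 2.1, the sum of $1+\sigma\mu(f_s)$ over those $f_s$ with no prime
factor in $\mathcal P_0$ is at least
$\frac12q^{k+1}\Pi-O(q^{(1-\eta/2)k})$.

There are $O(1)$ primes of degree greater than $Z$ dividing $cw$. Discarding
the $f_s$ divisible by one of them costs $O(q^{k-Z})$. The remaining $f_s$ are
$z$-rough and coprime to $cw$. In particular $\mu(f_s)\ne0$, so each has weight
$2$ or $0$ according as $\mu(f_s)=\sigma$ or not. The theorem follows.
\end{proof}

\section{The Cartier operator.}

Every $x$ in $K$, or in $K_\infty$, is uniquely of the form
$\sum_{i=0}^{p-1}t^ix_i^p$ with $x_i$ in the same field. Put
$\Car(x)=x_{p-1}$. The map $\Car$ is additive, it satisfies
$\Car(u^px)=u\,\Car(x)$, and its kernel is the set of derivatives. From the
Laurent expansion we see that, in $K_\infty$,
\begin{equation}\label{Cinf}
\Car\big(\{\deg x\le a\}\big)=
\Big\{\deg x\le\Big\lfloor\frac{a+1}{p}\Big\rfloor-1\Big\}.
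\end{equation}

\noindent{\bf Fact 3.1.} {\it $\Car$ maps the fractional ideal
$\prod\ell^{\,n_\ell}A$ onto $\prod\ell^{\lfloor n_\ell/p\rfloor}A$.}

\begin{proof}
After taking out a $p$-th power, we must show $\Car(bA)=A$ for reduced $b$.
The image is an ideal of $A$. Write $b=\sum t^ib_i^p$. The image contains every
$b_i=\Car(t^{p-1-i}b)$. If it were contained in $\ell A$, we would have
$\ell^p|b$.
\end{proof}

\noindent{\bf Fact 3.2.} {\it Let $g$ be reduced, $\Phi\in A$ and $\kappa\ge1$.
Suppose that $x\in(gg_\flat)^{-1}A$ satisfies $\Car(x)=0$ and
$\deg(x-\Phi')\le\kappa-2$. Then $x=F'$ for some $F\in g^{-1}A$ with
$\deg(F-\Phi)<\kappa$.}

\begin{proof}
Write $x-\Phi'=F_1'$ with $F_1\in K$. In the partial fraction expansion of
$F_1$ over $\overline{\F}_q$, delete all terms whose exponent is divisible by
$p$. The result $F_2$ is still in $K$ and has the same derivative.
Differentiation raises the order of each finite pole of $F_2$ by exactly one,
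so $F_2\in g^{-1}A$. Also either $\deg F_2<0$ or
$\deg F_2=\deg F_2'+1<\kappa$. Take $F=\Phi+F_2$.
\end{proof}

To detect $\Car(x)=0$ we pair each divisor with its complement, as in [DFI].
Fix $m\ge2$. For $0\le J\le m$ and $x\in K$ put
$$\nu_J(x)=\#\{D\text{ monic}:\ \deg D\le J,\ \ x\in DA,\ \
\deg x\le m-J+\deg D\}.$$
If $x\ne0$, replacing $D$ by the monic multiple of $x/D$ shows that
$\nu_J(x)=\nu_{m-J}(x)$. Also $\nu_J(0)=(q^{J+1}-1)/(q-1)$. Hence, with
$j=\lfloor m/2\rfloor+1$,
\begin{equation}\label{delta}
1_{x=0}=\frac{\nu_j(x)-\nu_{m-j}(x)}{\Delta},\qquad
\Delta=\frac{q^{j+1}-q^{m-j+1}}{q-1}\ge q^j.
\end{equation}
A direct computation gives
\begin{equation}\label{deltamean}
q^{-j}\nu_j(0)-q^{-(m-j)}\nu_{m-j}(0)=\Delta\,q^{-m-1}.
\end{equation}

\section{Smooth derivatives.}

We use the Riemann hypothesis for Hayes characters in the following form (see
[Ha], [Hs]).

\noindent{\bf Weil's Theorem$'$.} {\it Let $M$ be monic, $L\ge1$, and let $\chi$
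be a nontrivial character of $(A/M)^\times\times U_1/U_L$. For monic $v$
coprime to $M$, write $\chi(v)=\chi(v\bmod M,\ v/t^{\deg v})$. Then
$$\sum_{\deg P=a,\ P\nmid M}\chi(P)\ll(\deg M+L)\,\frac{q^{a/2}}{a}.$$}

\noindent{\bf Fact 4.1.} {\it Let $X$ be a union of $N$ cosets of a subgroup $H$
of a finite abelian group $\Gamma$. Then $1_X=\sum_\chi c_\chi\chi$, where the
trivial character has coefficient $|X|/|\Gamma|$, and
$\sum|c_\chi|\le\sqrt N$.}

Indeed, at most $[\Gamma:H]$ coefficients are nonzero, and
$\sum|c_\chi|^2=N/[\Gamma:H]$.

\noindent{\bf Theorem 3.} {\it Fix $\epsilon>0$. Let $g$ be reduced of degree
$\gamma$, and let $\kappa,d\ge1$ be integers with
\begin{equation}\label{cond}
\gamma+\kappa\le h,\qquad (p-2)\kappa-(p+2)d\ge\epsilon h.
\end{equation}
Let $\Phi\in A$ be such that $\Phi'$ has degree $\kappa-2+d$ and leading
coefficient $\lambda$. Put $k=\lfloor(\kappa-1)/p\rfloor$. Let $w_0$ be monic,
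square-free and coprime to $g$, with $\deg w_0\le\epsilon h/(5p^2)$.

Then, for some $R=R(p,\epsilon)$, there are
$$\gg\frac{q^{\gamma+\kappa-k}}{h\,|w_0|}$$
$(k,R)$-smooth polynomials $w=w_0P_1\cdots P_r$, coprime to $g$, such that
$$\frac{\lambda w}{gg_\flat}=F'\quad\text{for some }F\in g^{-1}A
\text{ with }\deg(F-\Phi)<\kappa.$$}

\noindent{\it Proof.} Write $G=gg_\flat$, $\rho=\deg g_\flat$ and
$b=\deg w_0$. By \eqref{cond} we have $k\asymp h$, $\kappa-d\gg h$ and
$b\le k/4$. We look for $w=w_0v$, with $v$ monic of degree
$$N=\gamma+\rho+\kappa-2+d-b,\qquad 2.75k\le N\le3h.$$
Let $r=\lceil N/(0.8k)\rceil$. Then $4\le r\ll1$ and $0.6k<N/r\le0.8k$. Let
$\mathcal V$ be the set of products $v=P_1\cdots P_r$ of degree $N$ with
$P_i\nmid g$ and
$$0.55k\le\deg P_1<\cdots<\deg P_r\le0.85k.$$
There are $\asymp h^{r-1}$ choices for the degrees, so the prime polynomial
theorem gives
\begin{equation}\label{V}
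|\mathcal V|\gg q^N/h.
\end{equation}
For $v\in\mathcal V$ put
$$\xi(v)=\frac{\lambda w_0v}{G\Phi'}\in U_1.$$
This is $v/t^N$ times a fixed element of $U_1$. By Fact 3.2, it suffices to
bound from below
$$\mathcal N=\#\{v\in\mathcal V:\ \xi(v)\in U_d,\ \Car(\lambda w_0v/G)=0\}.$$

We apply \eqref{delta} with
$$m=\Big\lfloor\frac{\kappa-1-d}{p}\Big\rfloor-1.$$
Note that $2\le m\le k-1$ and $j<0.55k$. In particular, every
$v\in\mathcal V$ is coprime to every $D$ of degree at most $j$. For such $D$,
and $0\le i\le j$, put $M=GD^p$ and
$$T_D=\{v\in(A/M)^\times:\ \Car(\lambda w_0v/G)\in DA\},$$
$$S_i=\{\xi\in U_d:\ \deg\Car(\Phi'\xi)\le m-i\}.$$
The set $T_D$ is well defined because $\Car(D^pA)=DA$. For $J\in\{j,m-j\}$,
\begin{equation}\label{expand}
\sum_{\substack{v\in\mathcal V\\ \xi(v)\in U_d}}
\nu_J\big(\Car(\lambda w_0v/G)\big)
=\sum_{i=0}^J\ \sum_{\deg D=J-i}
\#\{v\in\mathcal V:\ v\in T_D,\ \xi(v)\in S_i\}.
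\end{equation}

\noindent{\it Claim 1. $T_D$ has density $q^{-\rho}|D|^{-1}$ in
$(A/M)^\times$. It is a union of $q^{\gamma-\rho}|D|^{p-2}$ cosets of the
subgroup of $p$-th powers.}

\noindent{\it Proof of Claim 1.} By Fact 3.1, $v\mapsto\Car(\lambda w_0v/G)$
induces an additive map $A/M\to g_\flat^{-1}A/DA$. The order of
$w_0M_\flat/G$ at $\ell$ lies between $1-p$ and $-1$ if $\ell|g$, and between
$0$ and $2$ otherwise. Since $p\ge3$, Fact 3.1 shows that the map is already
surjective on $M_\flat A$. The units are a union of cosets of $M_\flat A$, so
they are equidistributed under this map. This gives the density.

Clearly $T_D$ is stable under multiplication by $p$-th powers of units. The
index of that subgroup is the number of solutions of $u^p\equiv1\pmod M$. This
congruence is equivalent to $u\equiv1\pmod{g_\flat D}$, so the index is
$q^\gamma|D|^{p-1}$. Multiplying by the density gives the number of cosets.

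\noindent{\it Claim 2. $S_i$ has density $q^{2-d-k+m-i}$ in $U_1$. It is a
union of at most $q^{pi}$ cosets of a subgroup containing $U_{2d+pi}$.}

\noindent{\it Proof of Claim 2.} For $\xi=1+x$ we have
$\Car(\Phi'\xi)=\Car(\Phi'x)$. By \eqref{Cinf}, for every $i\ge0$ the additive
map $x\mapsto\Car(\Phi'x)$ sends
\begin{align}
\{\deg x\le-d-pi\}&\quad\text{onto}\quad\{\deg\le k-1-i\},\label{onto1}\\
\{\deg x\le-2d-pi\}&\quad\text{onto}\quad\{\deg\le m-i\}.\label{onto2}
\end{align}
The group $U_d$ has density $q^{1-d}$ in $U_1$. By \eqref{onto1} with $i=0$,
the set $S_i$ has density $q^{-(k-1-m+i)}$ in $U_d$. This proves the first
assertion.

Let $H=S_i\cap U_{d+pi}$. By \eqref{onto2} it contains $U_{2d+pi}$. If
$1+x\in S_i$ and $1+y\in H$, then $\deg xy\le-2d-pi$, so \eqref{onto2} gives
$1+x+y+xy\in S_i$. Hence $H$ is a subgroup and $S_iH=S_i$. By \eqref{onto1},
$H$ has density $q^{2-d-k+m-pi}$ in $U_1$. The second assertion follows.

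We now apply Fact 4.1 in $\Gamma=(A/M)^\times\times U_1/U_{2d+pi}$. Since
$\deg M+2d+pi\ll h$, Weil's Theorem$'$, applied to each of $P_1,\dots,P_r$,
gives
$$\sum_{v\in\mathcal V}\chi(v)\ll h^rq^{N/2}$$
for every nontrivial character $\chi$ of $\Gamma$. By the two claims, each
summand on the right of \eqref{expand} equals
$$|\mathcal V|\,q^{2-d-k+m-\rho}\,q^{-J}
+O\big(h^rq^{(N+\gamma-\rho+(p-2)J)/2}\,q^{\,i}\big).$$
There are $q^{J-i}$ polynomials $D$ for each $i$, and $\nu_J(0)$ in all.
Therefore \eqref{delta} and \eqref{deltamean} give
\begin{equation}\label{asymp}
\mathcal N=|\mathcal V|\,q^{1-d-k-\rho}
+O\big(h^{r+1}q^{(N+\gamma-\rho+(p-2)j)/2}\big).
\end{equation}
By \eqref{V} the main term is $\gg q^{\gamma+\kappa-k-b}/h$. Since
$k\le\kappa/p$ and $j\le(\kappa-d)/(2p)+1$, its exponent of $q$ exceeds that
of the error term by at least
\begin{align*}
&\kappa-\frac\kappa p-b-\frac{\kappa+d-b}{2}
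-\frac{(p-2)(\kappa-d)}{4p}-O(1)\\
&\qquad=\frac{(p-2)\kappa-(p+2)d}{4p}-\frac b2-O(1)
\ \ge\ \frac{\epsilon h}{5p}-O(1).
\end{align*}
So the main term in \eqref{asymp} dominates. $\quad\square$

\section{The main theorem.}

Given the interval $I(f_0,h)$, define for $g\in A$
$$\|g\|=\max\big(\deg g,\ \deg(f_0'g-f_0g')-h+2\big).$$
Then
\begin{equation}\label{norm}
\|g_1+g_2\|\le\max(\|g_1\|,\|g_2\|),\qquad \|u^pg\|=\|g\|+p\deg u.
\end{equation}

\noindent{\bf Definition.} A nonzero $g\in A$ is an
{\it $\epsilon$-denominator} for $I(f_0,h)$ if
\begin{equation}\label{denom}
(p-2)\big(h-\|g\|\big)-4\big(\|g\|-\deg g\big)\ge\epsilon h.
\end{equation}

Theorem 4 follows at once from the next two statements.

\noindent{\bf Theorem 4$'$.} {\it For each $\epsilon>0$ there is
$\delta=\delta(q,\epsilon)>0$ with the following property. If $n\ge h$, $h$ is
large, and $I(f_0,h)$ has an $\epsilon$-denominator, then \eqref{main} holds
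for $0\le z\le\delta h$ and both signs. The constants depend only on $q$ and
$\epsilon$.}

\noindent{\bf Lemma 5.} {\it For each $\theta>\theta_p$ there is $\epsilon>0$
such that every interval $I(f_0,h)$ with $\theta n\le h\le n$ and $n$ large has
an $\epsilon$-denominator.}

\section{The proof of Theorem 4$'$.}

Let $g$ be an $\epsilon$-denominator. By \eqref{norm}, removing a $p$-th power
factor from $g$ preserves \eqref{denom}, so we may take $g$ reduced. Put
$\gamma=\deg g$, $\kappa_0=h-\gamma$ and $d_0=\|g\|-\gamma$. Then
\eqref{denom} reads
$$(p-2)\kappa_0-(p+2)d_0\ge\epsilon h.$$
Let $\Phi$ be the sum of the terms of degree at least $\kappa_0$ in the Laurent
expansion of $f_0/g$.

If $\Phi'\ne0$, then $\deg\Phi'\ge\kappa_0-1$, so
$\deg\Phi'=\deg(f_0/g)'=\kappa_0-2+d_0$ and $d_0\ge1$. In this case put
$\kappa=\kappa_0$ and $d=d_0$.

If $\Phi'=0$, choose $\kappa\in\{\kappa_0-1,\kappa_0-2\}$ not divisible by $p$,
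replace $\Phi$ by $\Phi+t^\kappa$, and put $d=1$.

In both cases $\Phi$ is monic of degree at least $\kappa$,
$\deg\Phi'=\kappa-2+d$, and \eqref{cond} holds with $\epsilon/2$ in place of
$\epsilon$. Moreover $\gamma+\kappa\ge h-2$, and
\begin{equation}\label{inI}
F\in g^{-1}A,\ \ \deg(F-\Phi)<\kappa\quad\Longrightarrow\quad gF\in I(f_0,h).
\end{equation}

Theorem 2 produces only polynomials coprime to the denominator. To avoid losing
a factor $\varphi(g)/|g|$, we use several denominators. Let $c$ be a $z$-rough
monic divisor of $g_\flat$. Let $w_0$ be monic, square-free and coprime to $g$,
of degree at most $b_0=\epsilon h/(10p^2)$. Apply Theorem 3 with $g/c$ in place
of $g$. It supplies
$$\gg\frac{q^{h-k}}{h\,|c|\,|w_0|}$$
polynomials $w$, and for each we fix one corresponding $F=f_*/(g/c)$. Here
$f_*$ is monic, and $\deg f_*>\deg(g/c)+pk$ because $pk<\kappa$.

Enlarge $R$ so that $h\le Rk$, and choose $\delta$ so that
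$\delta h\le\eta k/30$. Apply Theorem 2 with the denominator $g/c$ and the sign
$\sigma\mu(c)$. For each $f_s$ that it supplies, the polynomial
$$f=cf_s=g(F+s^p)$$
is $z$-rough, has $\mu(f)=\sigma$, and lies in $I(f_0,h)$ by \eqref{inI}.

These polynomials are distinct. Indeed, the denominator of $f/g$ in lowest
terms determines $c$. Then $(f/g)'$ determines $w$, hence $w_0$ and $F$, and
finally $f$ determines $s$.

Put $\psi(a)=\varphi(a)/|a|^2$. A prime of degree at most $z$ that divides $g$
also divides $g/c$. So the number of polynomials we have found is
\begin{equation}\label{total}
\gg\frac{q^h}{h}\prod_{\deg\ell\le z,\ \ell\nmid g}\Big(1-\frac1{|\ell|}\Big)
\sum_c\psi(c)\sum_{w_0}\psi(w_0).
\end{equation}
By multiplicativity,
$$\sum_c\psi(c)=\prod_{\ell|g,\ \deg\ell>z}\big(1+\psi(\ell)\big),$$
$$\sum_{w_0}\psi(w_0)\ge\prod_{\ell|g}\big(1+\psi(\ell)\big)^{-1}
\sum_{\substack{a\text{ monic}\\ \deg a\le b_0}}\mu^2(a)\psi(a).$$
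We have
$\mu^2(a)\varphi(a)/|a|\ge1-\sum_{\ell^2|a}1-\sum_{\ell|a}1/|\ell|$. Over the
monic $a$ of any given degree, the mean of this function is therefore at least
$$1-2\sum_\ell|\ell|^{-2}\ge1-2\log(3/2)>0.$$
Hence the sum over $a$ is $\gg h$. Since
$(1+\psi(\ell))^{-1}\ge1-1/|\ell|$, the expression \eqref{total} is
$$\gg q^h\prod_{\deg\ell\le z}\Big(1-\frac1{|\ell|}\Big)\gg\frac{q^h}{z+1}.
\quad\square$$

\section{The proof of Lemma 5.}

In this section $m=n-h$. The field $K$ has dimension $p$ over
$K^p=\F_q(t^p)$. Choose $g_1,\dots,g_p\in A$ successively, taking $\|g_i\|$
minimal subject to $g_i$ lying outside the $K^p$-span of
$g_1,\dots,g_{i-1}$. Put
$$a_i=\|g_i\|,\qquad d_i=a_i-\deg g_i,\qquad
\Sigma_r=\sum_{i=r}^p(m-a_i),\qquad \Sigma_{p+1}=0.$$
Thus $a_1\le\cdots\le a_p$. We will show that some $g_i$ is an
$\epsilon$-denominator. The first claim is an instance of Mahler's form [M] of
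Minkowski's second theorem.

\noindent{\it Claim 1. $\Sigma_1\ge m-O(1)$.}

\noindent{\it Proof of Claim 1.} Let $V(a)=\{g\in A:\|g\|\le a\}$, an
$\F_q$-space which is zero for $a<0$. A polynomial $g$ lies in $V(a)$ exactly
when
\begin{equation}\label{Va}
\deg g\le a\quad\text{and}\quad\deg(g/f_0)'\le a-n-m-2.
\end{equation}
Given the first condition, the second says that the coefficient of $t^i$ in
$g/f_0$ vanishes whenever $a-n-m\le i\le a-n$ and $p\nmid i$. These are at most
$(1-1/p)m+2$ linear conditions. So, for $a\ge0$,
\begin{equation}\label{dim}
\dim V(a)\ge a-(1-1/p)m-1.
\end{equation}

Elements $x_i\in V(a)$ that are $\F_q$-independent modulo $V(a-p)$ are
independent over $K^p$. To see this, suppose $\sum u_i(t^p)x_i=0$, with
polynomials $u_i$ of maximal degree $\nu\ge0$, and let $c_i$ be the coefficient
of degree $\nu$ in $u_i$. By \eqref{norm},
$t^{p\nu}\sum c_ix_i\in V(a+p\nu-p)$. Hence $\sum c_ix_i\in V(a-p)$, a
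contradiction. It follows that
$$\dim V(a)-\dim V(a-p)\le\#\{i:a_i\le a\}.$$
Summing over $a\le X$, with $X$ large, gives
$$\sum_{a=X-p+1}^X\dim V(a)\le\sum_{i=1}^p(X+1-a_i).$$
With \eqref{dim}, this yields $\sum a_i\le(p-1)m+O(1)$, which is the claim.

\noindent{\it Claim 2. For $1\le r\le p$ we have
$\min_{i\le r}d_i\le\Sigma_{r+1}+O(1)$.}

\noindent{\it Proof of Claim 2.} The polynomials $g_1,\dots,g_r$ are
independent over $K^p$, the field of constants of $d/dt$. So their Wronskian
$$\det\big(g_i^{(\nu)}\big)_{0\le\nu<r,\ 1\le i\le r}
=f_0^{\,r}\det\big((g_i/f_0)^{(\nu)}\big)_{0\le\nu<r,\ 1\le i\le r}$$
is a nonzero polynomial. On the right, the entries with $\nu=0$ have degree
$a_i-d_i-n$. By \eqref{Va}, those with $\nu\ge1$ have degree at most
$a_i-n-m$. Comparing degrees,
$$0\le\sum_{i\le r}a_i-(r-1)m-\min_{i\le r}d_i
=m-\Sigma_1+\Sigma_{r+1}-\min_{i\le r}d_i.$$
Now apply Claim 1.

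Suppose that no $g_i$ is an $\epsilon$-denominator. With $C=4/(p-2)$, this
implies
$$m-a_i\le m-h+\epsilon h+Cd_i\qquad(1\le i\le p).$$
Given $r$, apply this to the index $i\le r$ with $d_i$ minimal. Since
$a_i\le a_r$, Claim 2 gives
$$\Sigma_r\le(1+C)\Sigma_{r+1}+m-h+\epsilon h+O(1).$$
Iterate from $r=p$ down to $r=1$. By \eqref{theta},
$\sum_{i=0}^{p-1}(1+C)^i=B_p$, so Claim 1 gives
$$m\le B_p(m-h+\epsilon h)+O(1).$$
Since $m=n-h$, this says that
$$(2B_p-1-\epsilon B_p)\,h\le(B_p-1)\,n+O(1).$$
But $h\ge\theta n$ and $\theta>\theta_p=(B_p-1)/(2B_p-1)$. For $\epsilon$ small
and $n$ large we have a contradiction. This proves Lemma 5, and with it
Theorem 4. $\quad\square$

\section{Applications.}

\noindent{\it Proof of Corollary 6.} Let $N_\pm$ be the number of $f\in I$ with
$\mu(f)=\pm1$. Theorem 4 with $z=0$ gives
$\min(N_+,N_-)\gg q^h\ge N_++N_-$. Now use
$|N_+-N_-|=N_++N_--2\min(N_+,N_-)$. $\quad\square$

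\noindent{\it Proof of Corollary 7.} Take $z=\delta n$ in Theorem 4. A
$z$-rough polynomial of degree $n$ has fewer than $1/\delta$ prime factors.
$\quad\square$

\noindent{\it Proof of Corollary 8.} Take $f_0=t^n$ and $g=t^a$, where
$0\le a<p$ and $a\equiv n\pmod p$. Then $f_0'g-f_0g'=0$, so
$\|g\|=\deg g=a$. For $h\ge2p$ this $g$ is a $\frac12$-denominator, and
Theorem 4$'$ applies with $z=0$. $\quad\square$

\begin{thebibliography}{CGZ}

\bibitem[BBR]{BBR} E. Bank, L. Bary-Soroker, L. Rosenzweig, {\it Prime
polynomials in short intervals and in arithmetic progressions}, Duke Math. J.
164 (2015).

\bibitem[C]{C} M.-C. Chang, {\it Short character sums for composite moduli},
J. Anal. Math. 123 (2014); arXiv:1201.0299.

\bibitem[CGZ]{CGZ} T. Cochrane, A. Granville, J. Zheng, {\it Mixed incomplete
character sums of rational functions with smooth moduli}, arXiv:2601.10927.

\bibitem[CCG]{CCG} B. Conrad, K. Conrad, R. Gross, {\it Prime specialization in
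genus 0}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[DFI]{DFI} W. Duke, J. Friedlander, H. Iwaniec, {\it Bounds for
automorphic $L$-functions}, Invent. Math. 112 (1993).

\bibitem[FH]{FH} K. Ford, H. Halberstam, {\it The Brun--Hooley sieve}, J. Number
Theory 81 (2000).

\bibitem[GR]{GR} S. W. Graham, C. J. Ringrose, {\it Lower bounds for least
quadratic nonresidues}, in Analytic Number Theory, Progr. Math. 85,
Birkh\"auser, 1990.

\bibitem[Ha]{Ha} D. R. Hayes, {\it The distribution of irreducibles in
$GF[q,x]$}, Trans. Amer. Math. Soc. 117 (1965).

\bibitem[HB]{HB} D. R. Heath-Brown, {\it Hybrid bounds for Dirichlet
$L$-functions}, Invent. Math. 47 (1978).

\bibitem[Hs]{Hs} C.-N. Hsu, {\it The distribution of irreducible polynomials in
$\F_q[t]$}, J. Number Theory 61 (1996).

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, {\it Analytic Number Theory}, Amer.
Math. Soc., 2004.

\bibitem[M]{M} K. Mahler, {\it An analogue to Minkowski's geometry of numbers in
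a field of series}, Ann. of Math. 42 (1941).

\bibitem[MR]{MR} K. Matom\"aki, M. Radziwi\l\l, {\it Multiplicative functions in
short intervals}, Ann. of Math. 183 (2016).

\bibitem[MT]{MT} K. Matom\"aki, J. Ter\"av\"ainen, {\it Linnik's problem for
multiplicative functions}, arXiv:2605.27833.

\bibitem[R]{R} M. Rosen, {\it Number Theory in Function Fields}, Springer, 2002.

\bibitem[S]{S} W. Sawin, {\it Square-root cancellation for sums of factorization
functions over short intervals in function fields}, Duke Math. J. 170 (2021).

\bibitem[SS]{SS} W. Sawin, M. Shusterman, {\it On the Chowla and twin primes
conjectures over $\F_q[T]$}, Ann. of Math. 196 (2022). Theorem numbers refer to
arXiv:1808.04001.

\end{thebibliography}
\end{document}
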